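\documentclass[12pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\noindent{\LARGE\bf Traversable wormholes without exotic matter\\[2mm] in $f(R)$-massive gravity}
\vskip .3cm
\noindent\rule{\textwidth}{.04cm}
\vskip .8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract: } In this work, we prove that $f(R)$ gravity with a de Rham-Gabadadze-Tolley mass term admits asymptotically flat traversable wormholes whose matter obeys the null, weak, dominant and strong energy conditions at every point. The matter is a Maxwell field, together with either a uniform radiation fluid or a bare cosmological constant. The result covers convex $f(R)$, including $R+\alpha_1R^2$ for every $\alpha_1>0$, and every throat radius above an explicit bound. The shape function is determined by the field equations, and $1/2<f_R<1$ throughout. We impose one relation between the two graviton couplings. The fiducial metric may be $\mathbb{R}^{1,1}\times S^2$, with smooth St\"uckelberg fields, or Minkowski space, with $C^{1,1}$ St\"uckelberg fields. We also give a closed-form vacuum wormhole with conical ends, and a construction with anisotropic ordinary matter on an open set of couplings. Finally, we show that the purely angular fiducial metric used in earlier work requires exotic matter whenever $f_R>0$, for all St\"uckelberg fields of nonzero degree.

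\tableofcontents

\section{Introduction}

The modern study of wormholes began with a question from science fiction: can a traveler cross a tunnel in spacetime and survive? Morris and Thorne \cite{MT} found that general relativity allows this only if the matter at the throat violates the null energy condition (NEC). Such matter is called exotic. The simplest example is the Ellis-Bronnikov wormhole \cite{Ellis}, originally supported by a phantom scalar. Shatskiy, Novikov and Kardashev \cite{SNK} showed that it can also be supported by a magnetic field and dust of negative density.

Modified gravity may move this violation from the matter to the gravitational sector. In Ref.~\cite{LO}, throats threaded by ordinary matter were studied in $f(R)$ gravity. However, Refs.~\cite{BS,BSS} found that complete wormholes of this kind force the effective gravitational constant, proportional to $1/f_R$, to become negative somewhere. The graviton is then a ghost.

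Another candidate is the de Rham-Gabadadze-Tolley (dRGT) theory \cite{dRGT,HRS}, whose potential can violate the NEC \cite{BMV}. Tangphati, Chatrabhuti, Samart and Channuie \cite{TCSC} combined it with $f(R)=R+\alpha_1R^n$ and a purely angular fiducial metric \cite{Vegh}. For a prescribed exponential shape function, they obtained the null, weak and dominant energy conditions on restricted ranges of the radius, with exotic matter remaining near the throat. Later constructions include Refs.~\cite{Dutta,Bhar}. Recently, Hansraj and Banerjee \cite{HB} proved that the mass term built from this fiducial metric contributes nothing to the radial NEC. They concluded that every static throat in Einstein-dRGT gravity with this fiducial metric needs exotic matter, and corrected a contrary claim of Ref.~\cite{Dutta}. Wormholes are also known in bigravity, where the second metric is dynamical and curved. Sushkov and Volkov \cite{SV} obtained numerical solutions with anti-de Sitter ends. Ref.~\cite{RSB} reported a closed-form solution in which the second metric has the same spatial geometry as the physical one.

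In the present work, we keep the action of Ref.~\cite{TCSC}, use a non-degenerate fiducial metric, and remove the exotic matter entirely. To our knowledge, these are the first asymptotically flat wormholes without exotic matter in dRGT or $f(R)$-dRGT gravity with a Minkowski or product fiducial metric. The key step is to make the graviton potential play the part of the negative dust of Ref.~\cite{SNK}.

The paper is arranged as follows. In Sec.~\ref{sec2}, we derive the field equations. In Sec.~\ref{sec3}, we prove that the wormhole geometry exists and estimate its shape function. In Sec.~\ref{sec4}, we construct the St\"uckelberg fields and check the energy conditions, which gives our main result, Theorem~\ref{main}. In Sec.~\ref{sec5}, we evaluate the amount of exotic matter and show that the change of fiducial metric is needed. The last section summarizes the results and their limits. We set $G=c=1$.

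\section{Field equations}\label{sec2}

We consider the action
\begin{equation}\label{action}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[f(R)+m_g^2\,\mathcal U\big]+\int d^4x\sqrt{-g}\,L_m,
\qquad \mathcal U=\mathcal U_2+\alpha_3\,\mathcal U_3+\alpha_4\,\mathcal U_4 .
\end{equation}
Here $m_g^2>0$, $\mathcal U_j=j!\,e_j(\cK)$, and $e_j$ is the $j$th elementary symmetric polynomial of the eigenvalues. The matrix $\cK$ is defined by
\begin{equation}
\cK=1-\cS,\qquad \cS=\sqrt{g^{-1}\hat g},\qquad \hat g_{\mu\nu}=\cF_{ab}\,\partial_\mu\phi^a\partial_\nu\phi^b .
\end{equation}
We always take the principal square root, whose eigenvalues $s_A$ are non-negative. With $k>0$ a constant, we will meet four fiducial metrics:
\begin{equation}\label{fid}
\begin{aligned}
\cF_S&=k^2d\Omega^2, &\qquad \cF_T&=-dT^2+k^2d\Omega^2,\\
\cF_P&=-dT^2+dZ^2+k^2d\Omega^2, & \cF_M&=-dT^2+d\mathbf X^2 .
\end{aligned}
\end{equation}
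The first is that of Refs.~\cite{TCSC,HB}. The product metric $\cF_P$ fills in its two vanishing diagonal entries, and also appears asymptotically in some solutions of Ref.~\cite{SV}. The Minkowski metric $\cF_M$ is the original dRGT choice.

Write $F=f_R$ and $V=-m_g^2\,\mathcal U/2$. Variation of the metric gives
\begin{equation}\label{fe}
E_{\mu\nu}\equiv FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=8\pi T_{\mu\nu}+\tau_{\mu\nu},
\end{equation}
where $\tau=\cS\,\partial V/\partial\cS-V$ as a mixed tensor. The potential is affine in each $s_A$. Hence, in an orthonormal eigenframe of $\cS$,
\begin{equation}\label{tau}
\tau^A{}_A=s_A\frac{\partial V}{\partial s_A}-V=-V\big|_{s_A=0}\qquad\text{(no sum)}.
\end{equation}
By diffeomorphism invariance, $\nabla^\mu\tau_{\mu\nu}$ is proportional to $\mathcal E_a\partial_\nu\phi^a$, where $\mathcal E_a=0$ are the St\"uckelberg equations. Also $\nabla^\mu E_{\mu\nu}=0$ identically. Therefore Eq.~\eqref{fe} and conservation of matter imply the St\"uckelberg equations wherever the gradients $d\phi^a$ are linearly independent.

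For our main construction we choose the couplings
\begin{equation}\label{locus}
a\equiv1+3\alpha_3,\qquad 12\alpha_4=a^2-a+1,\qquad a>0\ \text{ or }\ a<-1 .
\end{equation}
This one-parameter family is known from black hole solutions \cite{Nieu}. Expanding both determinants gives
\[
\det(1+a\cK)+a\det(1-\cK)=(1+a)\Big\{1+a\big[e_2+(a-1)e_3+(a^2-a+1)e_4\big]\Big\},
\]
and the square bracket equals $\mathcal U/2$. It follows that
\begin{equation}\label{Vdet}
V=\Lambda_g-\mu\det\Big(1-\frac{\cS}{\lambda}\Big)-\frac{m_g^2}{1+a}\det\cS,
\end{equation}
with
\begin{equation}
\Lambda_g=\frac{m_g^2}{a},\qquad \lambda=\frac{1+a}{a}>0,\qquad \mu=\frac{m_g^2(1+a)^3}{a}>0 .
\end{equation}
Eq.~\eqref{tau} then becomes
\begin{equation}\label{tau2}
\tau^A{}_A=-\Lambda_g+\mu\prod_{B\neq A}\Big(1-\frac{s_B}{\lambda}\Big).
\end{equation}
Suppose that the eigenvalue along the unit timelike eigenvector $u^\mu$ is $s_0=\lambda$. The three spatial products vanish, and we obtain
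\begin{equation}\label{dust}
\tau_{\mu\nu}=-\Lambda_g\,g_{\mu\nu}-\mu\,\Pi\,u_\mu u_\nu,\qquad \Pi=\prod_{i=1}^3\Big(1-\frac{s_i}{\lambda}\Big).
\end{equation}
The mass term thus acts as a cosmological constant plus dust, and the dust density is negative when all $s_i<\lambda$.

Regarding $f$, we assume that it is $C^2$ on $R\le0$, smooth on $R<0$, and
\begin{equation}\label{hyp}
f(0)=0,\qquad F(0)=1,\qquad f_{RR}>0\quad\text{for }R<0 .
\end{equation}
This includes $R+\alpha_1R^n$ for every integer $n\geq2$ with $(-1)^n\alpha_1>0$. It is convenient to define
\begin{equation}
Y=\tfrac12(FR-f),\qquad H=3f-2FR=FR-6Y .
\end{equation}
Since $Y(0)=0$ and $Y_R=Rf_{RR}/2$, we have $Y>0$ for $R<0$.

\section{Wormhole geometry}\label{sec3}

We write the Morris-Thorne metric in terms of the proper distance $l\in\mathbb R$:
\begin{equation}\label{metric}
ds^2=-e^{2\Phi}dt^2+dl^2+r(l)^2d\Omega^2,\qquad b=r(1-r'^2).
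\end{equation}
Here $b$ is the shape function. A prime denotes $d/dl$, and a subscript $r$ denotes $d/dr$. In this section we set $\Phi=0$. Then $R=2(1-r'^2)/r^2-4r''/r$, and the orthonormal components of $E_{\mu\nu}$ are
\begin{align}
E_{00}&=\tfrac12f-r^{-2}(r^2F')',\label{E00}\\
E_{11}&=-F\,\frac{1-r'^2}{r^2}+Y+\frac{2r'F'}{r},\\
E_{22}&=E_{33}=F\,\frac{r''}{r}+Y+F''+\frac{r'F'}{r}.
\end{align}
They satisfy the identity $(r^2E_{11})'=2rr'E_{22}$.

\subsection{Radial equations}

We look for a geometry whose stresses are those of a radial Maxwell field of charge $q$:
\begin{equation}\label{stress}
E_{11}=-\frac{q^2}{r^4},\qquad E_{22}=\frac{q^2}{r^4}.
\end{equation}
The component $E_{00}$ will be balanced by the graviton potential in Sec.~\ref{sec4}. The expression for $R$ and the combination $E_{11}+2E_{22}=q^2/r^4$ give
\begin{align}
r''&=\frac{1-r'^2}{2r}-\frac{rR}{4},\label{ode1}\\
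(r^2F')'&=\frac{r^2}{4}J,\qquad J\equiv\frac{2q^2}{r^4}+H(R).\label{ode2}
\end{align}
By Eq.~\eqref{hyp}, $R$ is a smooth increasing function of $F$ for $R<0$. These equations therefore form a smooth system for $(r,F)$ on the domain $r>0$, $R<0$. Eq.~\eqref{ode1} implies
\begin{equation}\label{bprime}
b'=\tfrac12r^2r'R .
\end{equation}

Fix any throat radius $r_0>0$. For $R_0<0$, we impose
\begin{equation}\label{data}
r(0)=r_0,\quad R(0)=R_0,\quad r'(0)=F'(0)=0,\quad q^2=r_0^2F(R_0)-r_0^4Y(R_0).
\end{equation}
The solution is even in $l$. Let $C=E_{11}+q^2/r^4$. Eq.~\eqref{ode2} reads $2(E_{22}-q^2/r^4)=-C$, so the identity above gives $(r^3C)'=0$. Our choice of $q$ makes $C(0)=0$. Hence both equations \eqref{stress} hold everywhere, and the first can be written as
\begin{equation}\label{constraint}
Fb=2r^2r'F'+r^3Y+\frac{q^2}{r}.
\end{equation}

\subsection{Existence of a global solution}

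We select $R_0$ by a shooting argument. At the throat,
\begin{equation}
4F''(0)=J_0(R_0),\qquad J_0(R)\equiv F(R)\Big(R+\frac{2}{r_0^2}\Big)-8Y(R).
\end{equation}
Since $J_0(0)>0$ and $J_0(-2/r_0^2)<0$, the function $J_0$ has a largest negative zero $R_*$, and $R_*>-2/r_0^2$. On the interval $\mathcal I=[R_*,0)$ we have $J_0\ge0$. This forces $F>0$, and hence $H<0$, on $\mathcal I$. It also gives $q^2>0$, because $2q^2/r_0^4=J_0-H$.

For $R_0\in\mathcal I$, let $[0,L)$ be the maximal interval of existence. While $R<0$, the radius behaves simply. We have $r''(0)>0$, and $b$ decreases as long as $r'>0$, by Eq.~\eqref{bprime}. Therefore $r'$ cannot return to zero, and
\begin{equation}\label{rprime}
r'>\sqrt{1-r_0/r}>0\qquad(0<l<L).
\end{equation}

\paragraph{Solutions that turn back.} Let $\mathcal B\subset\mathcal I$ be the set of $R_0$ for which $F'<0$ somewhere in $(0,L)$. It is open in $\mathcal I$ by continuous dependence. For $R_0=R_*$ we have $F''(0)=R''(0)=0$. Thus $J(0)=J'(0)=0$ and $J''(0)=-8q^2r''(0)/r_0^5<0$. Eq.~\eqref{ode2} then gives $F'<0$ for small $l>0$, so $R_*\in\mathcal B$.

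Now take $R_0\notin\mathcal B$. Then $F''(0)>0$, and in fact $F'>0$ on all of $(0,L)$. Indeed, a zero of $F'$ would be a minimum, at which $J=0$ and $J'=-8q^2r'/r^5<0$. The derivative $F'$ would become negative just beyond it. Hence $R$ increases and stays in $[R_0,0)$. Integrating Eq.~\eqref{bprime} gives
\begin{equation}\label{upper}
r'^2\le1+|R_0|r^2/6 .
\end{equation}
So $r$, $r'$ and $F'$ are bounded on bounded intervals. Either $L=\infty$, or $L<\infty$ and $F\to1$ as $l\to L$.

\paragraph{Solutions that reach $F=1$.} Let $\mathcal A$ be the set of $R_0\notin\mathcal B$ with $L<\infty$. For such a solution, $J\to2q^2/r(L)^4>0$. Thus $r^2F'$ increases near $L$, and $F'$ has a limit $p>0$.

The second derivatives in Eqs.~\eqref{ode1} and \eqref{ode2} are bounded near the limiting data. There is therefore a $\delta>0$ such that any solution starting close to these data keeps $F'>p/2$ for a length $\delta$, or until $F$ reaches $1$. Choose $l_1<L$ so close to $L$ that this applies and $1-F(l_1)<p\delta/2$. Solutions with nearby $R_0$ have $F'>0$ on $(0,l_1]$, and then reach $F=1$ with $F'$ still positive. Hence $\mathcal A$ is open.

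It is also non-empty. As $R_0\to0^-$, we have $q^2\to r_0^2$, and $H\to0$ uniformly on $[R_0,0)$. By Eq.~\eqref{upper}, there is a $\delta_1>0$, independent of $R_0$, such that $r\le1.1\,r_0$ for $l\le\delta_1$, as long as $F'\geq0$. For small $|R_0|$ we then have $J\ge1/r_0^2$ on this range, so $r^2F'\ge l/4$ and $F'$ stays positive. If $L>\delta_1$, then $F$ would gain at least $\delta_1^2/(10r_0^2)$. This exceeds $1-F(R_0)$ for small $|R_0|$. Such $R_0$ therefore belong to $\mathcal A$.

\paragraph{The wormhole.} The connected interval $\mathcal I$ is not the union of the disjoint, non-empty, open sets $\mathcal A$ and $\mathcal B$. Some $R_0$ lies in neither. Its solution exists for all $l\in\mathbb R$, and
\begin{equation}\label{global}
-\frac{2}{r_0^2}<R<0,\qquad F'>0\quad\text{for }l>0 .
\end{equation}
We use this solution from now on, and work on $l\geq0$ by symmetry.

\subsection{Properties of the shape function}

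Eq.~\eqref{rprime} gives $r\to\infty$. Eqs.~\eqref{bprime} and \eqref{constraint} give
\begin{equation}\label{bprop}
b(r_0)=r_0,\qquad 0<b\le r_0,\qquad b_r=\tfrac12r^2R<0 .
\end{equation}
Thus $b/r<1$ away from the throat, $b/r\to0$, and the flare-out condition $b-rb_r>0$ holds everywhere. Since $b>0$, the whole equatorial slice can be embedded in Euclidean space, with slope $\pm(r/b-1)^{-1/2}$.

Next, $\int_{r_0}^\infty r^2|R|\,dr\le2r_0$ and $|R|$ is decreasing, so $R=o(r^{-3})$. It follows that $1-F=o(r^{-3})$ and $Y=o(r^{-6})$. Let $b_\infty\geq0$ be the limit of $b$. Eq.~\eqref{constraint} gives $2r^2F_r\to b_\infty$. A positive limit would imply $1-F\sim b_\infty/(2r)$, a contradiction. Hence $b\to0$ and $rb_r\to0$, and both ends are asymptotically flat with zero ADM mass. The metric is ultrastatic with complete spatial slices, so it is geodesically complete and has no horizon.

We now bound $F$. Since $H<0$, Eq.~\eqref{ode2} gives $(r^2F')'<q^2/(2r^2)$. Using Eq.~\eqref{rprime} twice, we find
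\[
r^2F'<\frac{q^2}{2}\int_{r_0}^r\frac{dx}{x^2\sqrt{1-r_0/x}}=\frac{q^2}{r_0}\sqrt{1-\frac{r_0}{r}}<\frac{q^2}{r_0}\,r'\qquad(l>0).
\]
Together with $F\to1$ and Eq.~\eqref{data}, this yields
\begin{equation}\label{eta}
rF_r<\eta,\qquad 1-F<\eta,\qquad \eta\equiv\frac{q^2}{r_0r}<F(R_0)\,\frac{r_0}{r}.
\end{equation}
At the throat we get $1-F(R_0)<F(R_0)$. Therefore $1/2<F<1$ everywhere.

Finally, we estimate the energy density that the graviton potential must remove. By Eqs.~\eqref{E00} and \eqref{ode2}, it is $w/8\pi$, where
\begin{equation}\label{w}
w\equiv\frac{q^2}{r^4}-E_{00}=\frac{3q^2}{2r^4}+\frac{f-2FR}{4}.
\end{equation}
Convexity gives $R\le f\le FR$, and so $(2F-1)|R|\le f-2FR\le|R|$. Since $F>1/2$, $q^2<r_0^2$ and $|R|<2/r_0^2$, we obtain $0<w\le2/r_0^2$. Moreover, $R_r>0$ and Eq.~\eqref{eta} give
\[
rw_r=-\frac{6q^2}{r^4}-\frac{rFR_r}{4}+\frac{|R|\,rF_r}{2}\le-\frac{6q^2}{r^4}+\frac{|R|\eta}{2},
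\qquad
2w\ge\frac{3q^2}{r^4}+\frac{|R|}{2}(1-2\eta).
\]
Also $q^2/r^4=\eta r_0/r^3\ge\eta^4/r_0^2\ge\eta^4|R|/2$. Combining these inequalities,
\[
2w-rw_r\ge\frac{|R|}{2}\,\big(9\eta^4-3\eta+1\big)>0 .
\]
The last step holds because the minimum of the quartic is $1-\frac94\,12^{-1/3}$, and $(9/4)^3<12$. We summarize the section as follows.

\begin{proposition}\label{geom}
For every $f$ satisfying Eq.~\eqref{hyp} and every $r_0>0$, Eqs.~\eqref{stress} have a smooth, reflection-symmetric, geodesically complete and asymptotically flat wormhole solution with $\Phi=0$, throat radius $r_0$ and $0<q^2<r_0^2$. It satisfies Eq.~\eqref{bprop}, $R<0$, $1/2<F<1$, $w\to0$ at infinity, and
\begin{equation}\label{wbound}
0<w\le\frac{2}{r_0^2},\qquad rw_r\le2w .
\end{equation}
\end{proposition}

For $f=R$, Eqs.~\eqref{stress} are solved by the Ellis-Bronnikov metric $r^2=l^2+r_0^2$ with $q=r_0$, as in Ref.~\cite{SNK}. Then $w=2r_0^2/r^4$, which also satisfies Eq.~\eqref{wbound}.

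\section{Energy conditions}\label{sec4}

For matter with density $\rho$ and principal pressures $P_r$ and $P_t$, the null, weak, strong and dominant energy conditions are:
\begin{itemize}
\item NEC: $\rho+P_r\ge0$ and $\rho+P_t\ge0$;
\item WEC: the NEC and $\rho\ge0$;
\item SEC: the NEC and $\rho+P_r+2P_t\ge0$;
\item DEC: $\rho\ge|P_r|$ and $\rho\ge|P_t|$.
\end{itemize}
We take the geometry of Proposition~\ref{geom}. The matter consists of the source-free magnetic field $q\sin\theta\,d\theta\wedge d\varphi$ and a perfect fluid at rest, with constant density $\rho_*$ and pressure $p_*$:
\begin{equation}\label{matter}
\rho=\frac{q^2}{8\pi r^4}+\rho_*,\qquad P_r=-\frac{q^2}{8\pi r^4}+p_*,\qquad P_t=\frac{q^2}{8\pi r^4}+p_* .
\end{equation}
Both components obey their equations of motion, since $\Phi=0$. We require
\begin{equation}\label{fluid}
8\pi p_*=\Lambda_g,\qquad w_*\equiv8\pi(\rho_*+p_*)\ge0 .
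\end{equation}

Set $T=\lambda t$, so that $s_0=\lambda$ and Eq.~\eqref{dust} applies. The spatial components of Eq.~\eqref{fe} reduce to Eqs.~\eqref{stress}, which are already solved. The only remaining component is
\begin{equation}\label{master}
\prod_{i=1}^3\Big(1-\frac{s_i}{\lambda}\Big)=\omega,\qquad \omega\equiv\frac{w+w_*}{\mu}.
\end{equation}
We assume
\begin{equation}\label{size}
\mu>\frac{8}{r_0^2}+4w_* .
\end{equation}
Eq.~\eqref{wbound} then gives $0<\omega<1/4$ and $r\omega_r\le2\omega$. It remains to solve Eq.~\eqref{master} with non-negative eigenvalues.

\subsection{Product fiducial metric}

For $\cF_P$, identify the fiducial angles with $(\theta,\varphi)$ and set $Z=\lambda z(l)$. With $\kappa=k/\lambda$, the spatial eigenvalues are $\lambda(z',\kappa/r,\kappa/r)$. Eq.~\eqref{master} is solved by
\begin{equation}\label{z}
z'=1-\frac{\omega}{(1-\kappa/r)^2}.
\end{equation}
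If $\kappa\le r_0/2$, then $z'\ge1-4\sup\omega>0$. The St\"uckelberg fields are then a smooth diffeomorphism of the wormhole onto $\mathbb R^{1,1}\times S^2$. Unitary gauge exists globally, and the St\"uckelberg equations hold by Sec.~\ref{sec2}.

\subsection{Minkowski fiducial metric}

For $\cF_M$, set $\mathbf X=\lambda U(l)\,\mathbf n(\theta,\varphi)$, where $\mathbf n$ is the radial unit vector and $U$ is odd and increasing. The spatial eigenvalues are $\lambda(U',y,y)$, with $y=|U|/r$. Eq.~\eqref{master} becomes
\begin{equation}\label{U}
U'=1-\frac{\omega}{(1-y)^2},\qquad U(0)=0 .
\end{equation}
We must show that $U'$ stays positive. Initially $U'>3/4$. Suppose that $U'$ has a first zero $l_1>0$. Before that point $(1-y)^2>\omega>0$, so $y<1$. At $l_1$ we have $1-y=\sqrt\omega<1/2$ and $y'=-yr'/r$. Differentiating Eq.~\eqref{U} there gives
\[
U''(l_1)=\frac{r'}{r}\Big(\frac{2y}{1-y}-\frac{r\omega_r}{\omega}\Big)>0,
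\]
because the first term in the bracket exceeds $2$ and the second is at most $2$. This is impossible at a first zero. Hence $0<U'<1$ and $1-y>\sqrt\omega$, and the solution exists for all $l$.

The function $U$ is unbounded, since otherwise $y\to0$ and $U'\to1-w_*/\mu>0$. Each side of the wormhole is therefore mapped diffeomorphically onto Minkowski space minus the line $\mathbf X=0$. The map is smooth for $l\ne0$ and $C^{1,1}$ across the throat, where two eigenvalues vanish. The tensor $\tau_{\mu\nu}$ is smooth everywhere, by Eqs.~\eqref{dust} and \eqref{master}.

The St\"uckelberg equations hold for $l\neq0$. To exclude a source concentrated on the throat, we vary $\phi^a\to\phi^a+\epsilon\psi^a$, with $\psi^a$ smooth and compactly supported. Since $s_i<\lambda$, the eigenvalue $s_0$ is simple, and
\[
s_0=\lambda+\epsilon\,\partial_t\psi^0+O(\epsilon^2).
\]
Its eigenvector remains timelike for both $g$ and $\hat g$. So $\hat g$ remains positive semidefinite on the orthogonal complement, and the other eigenvalues are non-negative and continuous in $\epsilon$. The first variation of $\det(1-\cS/\lambda)$ is therefore $-\Pi\,\partial_t\psi^0/\lambda$. This integrates to zero on a static background.

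The last term of Eq.~\eqref{Vdet} contributes $\sqrt{-g}\det\cS=|\det\partial\phi|$. The Jacobian is proportional to $U^2U'$ and is positive almost everywhere. Its first variation thus equals that of the total derivative $\det\partial\phi$. The action is stationary, with no contribution from the throat.

\subsection{Main result}

Two choices of the fluid in Eq.~\eqref{fluid} are of particular interest.
\begin{itemize}
\item[(I)] $\rho_*=-p_*$. The fluid is then a bare cosmological constant that cancels $\Lambda_g$. We absorb it by $f\to f+2\Lambda_g$, and the only matter left is the Maxwell field.
\item[(II)] $\rho_*=3p_*$ with $a>0$. The fluid is radiation, $f$ is unchanged, and $w_*=4m_g^2/a$.
\end{itemize}
The energy conditions follow from Eq.~\eqref{matter} and are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{Energy conditions for the two choices of matter. Each entry is multiplied by $8\pi$ and is non-negative on the whole spacetime.}\label{tab}
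\medskip
\begin{tabular}{|c|c|c|c|}
\hline\hline
No. & Term & (I) Maxwell field & (II) Maxwell field and radiation\\
\hline\hline
1 & $\rho$ & $q^2/r^4$ & $q^2/r^4+3\Lambda_g$\\
2 & $\rho+P_r$ & $0$ & $4\Lambda_g$\\
3 & $\rho+P_t$ & $2q^2/r^4$ & $2q^2/r^4+4\Lambda_g$\\
4 & $\rho+P_r+2P_t$ & $2q^2/r^4$ & $2q^2/r^4+6\Lambda_g$\\
5 & $\rho-|P_r|$ & $0$ & $\ge2\Lambda_g$\\
6 & $\rho-|P_t|$ & $0$ & $2\Lambda_g$\\
\hline
\end{tabular}
\end{table}

Substituting the two values of $w_*$ in Eq.~\eqref{size}, we have proved the following.

\begin{theorem}\label{main}
Let $f$ satisfy Eq.~\eqref{hyp}, or let $f=R$, and let the couplings satisfy Eq.~\eqref{locus}. Take the fiducial metric to be $\cF_M$, or $\cF_P$ with $k\le\lambda r_0/2$. Suppose that
\[
m_g^2r_0^2\,\frac{(1+a)^3}{a}>8\quad\text{in case (I)},\qquad
m_g^2r_0^2\,\frac{(1+a)^3-16}{a}>8\quad\text{in case (II)}.
\]
Then the theory \eqref{action} has a smooth, static, geodesically complete and horizon-free wormhole with throat radius $r_0$ and two asymptotically flat ends. Its matter obeys the NEC, WEC, SEC and DEC everywhere. Moreover, $1/2<f_R\le1$ everywhere, and $f_{RR}>0$ everywhere unless $f=R$. The St\"uckelberg fields are smooth for $\cF_P$. For $\cF_M$ they are smooth away from the throat and $C^{1,1}$ across it.
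\end{theorem}

As an example, take exactly $f=R+\alpha_1R^2$ with any $\alpha_1>0$, together with $\alpha_3=1/3$ and $\alpha_4=1/4$. A magnetic field and radiation then support a wormhole of any radius with $m_g^2r_0^2>16/11$. In general, for any given $m_g$ and $r_0$, the inequalities hold once $a$ is large enough.

\subsection{A vacuum solution}

If the ends are allowed to be conical, the Maxwell field can also be removed. Take $f=R+2\Lambda_g$, no matter, and the fiducial metric $\cF_P$. As before, let $T=\lambda t$, $Z=\lambda z(l)$, $\kappa\le r_0/2$ and $\mu r_0^2>8$. Write $N=e^\Phi$, $W=1-b/r$ and $x=r-\kappa$. Now $s_0=\lambda/N$. By Eq.~\eqref{tau2}, the tensor $\tilde\tau=\tau+\Lambda_gg$ has components
\[
\tilde\tau^0{}_0=\mu(1-z')\frac{x^2}{r^2},\qquad
\tilde\tau^1{}_1=\mu\Big(1-\frac1N\Big)\frac{x^2}{r^2},\qquad
\tilde\tau^2{}_2=\mu\Big(1-\frac1N\Big)(1-z')\frac{x}{r}.
\]
Its conservation law reads
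\[
(r^2\tilde\tau^1{}_1)_r+r^2(\tilde\tau^1{}_1-\tilde\tau^0{}_0)\frac{N_r}{N}-2r\tilde\tau^2{}_2=\frac{\mu z'}{N}\big[x^2(N-1)\big]_r=0 .
\]
The $00$ and $11$ field equations are
\[
z'=1+\frac{b_r}{\mu x^2},\qquad W\Big(1+\frac{2rN_r}{N}\Big)=1+\mu x^2\Big(1-\frac1N\Big),
\]
and the angular equation follows from the Bianchi identity. With $x_0=r_0-\kappa$ and $\sigma=1/(1+\mu x_0^2)$, all of these are solved by
\begin{equation}\label{vac}
e^\Phi=1-\frac{\sigma x_0^2}{x^2},\qquad
1-\frac br=\frac{\sigma\,(1-x_0^2/x^2)}{1+\sigma x_0^2\,(3/x^2+4\kappa/x^3)} .
\end{equation}
The function $W$ has a simple zero at $r_0$ and is positive beyond it, while $1-\sigma\le N<1$. This is a smooth, horizon-free wormhole. At both ends $N\to1$ and $W\to\sigma$, so there is a solid angle deficit.

It remains to check that $z'>0$. Our assumptions give $\mu x_0^2>2$, $\sigma<1/3$ and $r\le2x$. Let $h=1-x_0^2/x^2$, and let $D\ge1$ be the denominator in Eq.~\eqref{vac}. Since $-xD_x\le3D$, we have $xW_x\le\sigma[2(1-h)+3h]\le3\sigma$. Hence $b_r=1-W-rW_r\ge1-7\sigma>-4/3$, and $z'>1/3$. The St\"uckelberg map is again a global diffeomorphism.

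\subsection{Generic couplings}

The relation \eqref{locus} is not needed if we allow general anisotropic matter, defined by the field equations as in Ref.~\cite{TCSC}. Expand $V=\sum_j\beta_je_j(\cS)$, where
\[
\beta_0=-6m_g^2(1+2\alpha_3+2\alpha_4),\qquad \beta_1=3m_g^2(1+3\alpha_3+4\alpha_4).
\]
We assume $\beta_0<0<\beta_1$. This is an open condition, and it includes $\alpha_3=\alpha_4=0$.

Take the fiducial metric $\cF_T$ and $T=c_0t$ with $c_0>0$ constant. The eigenvalues are $(s_0,0,k/r,k/r)$, with $s_0=c_0e^{-\Phi}$; a configuration of this type appears in Ref.~\cite{SV}. Define $Q_j=\beta_jr^2+2\beta_{j+1}kr+\beta_{j+2}k^2$. Eq.~\eqref{tau} gives
\[
r^2\tau^0{}_0=-Q_0,\qquad r^2\tau^1{}_1=-Q_0-s_0Q_1,\qquad 2r\tau^2{}_2=-(Q_0)_r-s_0(Q_1)_r .
\]
The conservation law reduces to $Q_1(s_0'+s_0\Phi')=0$, which holds identically. The three St\"uckelberg equations are thus satisfied on any metric \eqref{metric}, and the matter defined by Eq.~\eqref{fe} is conserved.

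Consider any wormhole with $r\ge r_0$, bounded orthonormal components of $E_{\mu\nu}$, and $\sup\Phi-\inf\Phi<\log3$. We can choose $c_0$ so that $\chi=\beta_1s_0/|\beta_0|$ stays in a compact subset of $(2/3,2)$. For $k\le r_0$, we then have, uniformly on the spacetime,
\[
\frac{8\pi}{|\beta_0|}\,(\rho,P_r,P_t)=(1,\chi-1,\chi-1)+O(m_g^{-2})+O(k/r_0).
\]
Both $1-|\chi-1|$ and $3\chi-2$ are bounded below by positive constants. Hence all four energy conditions hold strictly and everywhere, for large $m_g$ and small $k/r_0$.

This applies to the three geometries whose energy conditions are plotted in Ref.~\cite{TCSC}. For them, $\Phi$ varies by $0$, $1$ and $\log1.15$ on $r\geq r_0$. As in that work, the matter here does not vanish at infinity.

\section{Amount of exotic matter}\label{sec5}

The usual measure of exotic matter is the volume integral of Ref.~\cite{VKD}. For the matter \eqref{matter} and a cut-off $r_\star$, it is
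\begin{equation}
\mathcal I_V=8\pi\int_{r_0}^{r_\star}(\rho+P_r)\,r^2dr=\frac{w_*}{3}\,(r_\star^3-r_0^3)\ge0 .
\end{equation}
It vanishes identically in case (I) and is positive in case (II). In contrast, it is negative near the throat for the solutions of Ref.~\cite{TCSC}.

We now show that no choice of $f$ with $F>0$ removes the exotic matter for the angular fiducial metric $\cF_S$. Consider any metric \eqref{metric} whose radial null geodesics are complete. Their affine parameter $v$, defined by $dv=e^\Phi dl$, then ranges over $\mathbb R$. Let $\xi^\mu$ be the tangent vector, and let a dot denote $d/dv$. Since $R_{\mu\nu}\xi^\mu\xi^\nu=-2\ddot r/r$, the quantity $\Theta=2\dot r/r+\dot F/F$ obeys
\begin{equation}\label{ray}
\dot\Theta=-2\frac{\dot r^2}{r^2}-\frac{\dot F^2}{F^2}-\frac{E_{\mu\nu}\xi^\mu\xi^\nu}{F}
\le-\frac{\Theta^2}{3}-\frac{E_{\mu\nu}\xi^\mu\xi^\nu}{F}.
\end{equation}
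Suppose that $E_{\mu\nu}\xi^\mu\xi^\nu\ge0$ everywhere. If $\Theta$ were nonzero at some point, it would diverge at a finite $v$ in one direction. So $\Theta\equiv0$, and the equality in Eq.~\eqref{ray} forces $\dot r\equiv0$. A wormhole must therefore contain a symmetry sphere $\Sigma$ on which $E_{\mu\nu}\xi^\mu\xi^\nu<0$. This step is a focusing version of the obstruction of Refs.~\cite{BS,BSS}.

For $\cF_S$, the St\"uckelberg fields define a map $\phi$ from spacetime to $S^2$. We allow it to be any $C^1$ map for which the principal root exists, not necessarily static or spherically symmetric. We only assume that its restriction to $\Sigma$ has nonzero degree. In unitary gauge the degree is one.

The vector $d\phi(\xi)$ is a section of the bundle $\phi^*TS^2$ over $\Sigma$. This bundle has Euler number $2\deg\phi\ne0$, so the section vanishes at some point. There $\hat g_{\mu\nu}\xi^\nu=0$. The principal root is a polynomial in $g^{-1}\hat g$ without constant term, so $\cS\xi=0$ and $\tau\xi=-V\xi$. Hence $\tau_{\mu\nu}\xi^\mu\xi^\nu=0$, and Eq.~\eqref{fe} gives $T_{\mu\nu}\xi^\mu\xi^\nu<0$ at that point. We have obtained the following.

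\begin{theorem}\label{nogo}
For the fiducial metric $\cF_S$, consider a static, spherically symmetric metric with complete radial null geodesics, non-constant $r$, and $F>0$. Its matter violates the NEC somewhere. This holds for every $f$, all graviton couplings, and all St\"uckelberg fields of nonzero degree.
\end{theorem}

This extends the obstruction of Ref.~\cite{HB} to $f(R)$ gravity and to St\"uckelberg fields without symmetry. By Sec.~\ref{sec4}, adding the single entry $-dT^2$ to the fiducial metric already removes it.

The condition $F>0$ is a real restriction. In the first example of Ref.~\cite{TCSC}, $\Phi$ is constant, $b=re^{-5(r-1)}$ and $f=R+3R^2$. At the throat this gives $R=-8$ and $F=-47$. The solutions of Theorem~\ref{main} have $F>1/2$ for every $\alpha_1>0$.

\section{Conclusion}

In this work, we constructed asymptotically flat traversable wormholes in $f(R)$-massive gravity with no exotic matter. The shape function follows from the field equations, for every convex $f$ satisfying Eq.~\eqref{hyp}. The matter is a Maxwell field, accompanied by radiation or by a bare cosmological constant, and it obeys all four energy conditions everywhere. The construction works for both the product and the Minkowski fiducial metric. We also found the closed-form vacuum wormhole \eqref{vac}, and wormholes with ordinary anisotropic matter on an open set of couplings. With the angular fiducial metric of earlier studies, Theorem~\ref{nogo} excludes such solutions.

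These are existence results, and they have limits. The NEC violation required by the geometry is carried by the graviton potential. Theorem~\ref{main} uses the coupling relation \eqref{locus} and the cancellation of $\Lambda_g$ in Eq.~\eqref{fluid}. Its lower bound on the throat radius is of the order of the graviton Compton wavelength unless $|a|$ is large.

We do not claim stability. The conditions $f_R>0$ and $f_{RR}>0$ concern only the $f(R)$ sector, and they do not exclude instabilities or strong coupling of the massive graviton on these backgrounds. Even in general relativity, the stability of the Ellis-Bronnikov geometry depends on its source \cite{SZ,BLNS}. A perturbation analysis of the present solutions is the natural next step.

\begin{thebibliography}{99}
\bibitem{MT} M.~S.~Morris and K.~S.~Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\bibitem{Ellis} H.~G.~Ellis, J. Math. Phys. {\bf 14}, 104 (1973); K.~A.~Bronnikov, Acta Phys. Polon. B {\bf 4}, 251 (1973).
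\bibitem{SNK} A.~A.~Shatskiy, I.~D.~Novikov and N.~S.~Kardashev, Phys. Usp. {\bf 51}, 457 (2008).
\bibitem{LO} F.~S.~N.~Lobo and M.~A.~Oliveira, Phys. Rev. D {\bf 80}, 104012 (2009).
\bibitem{BS} K.~A.~Bronnikov and A.~A.~Starobinsky, ``No realistic wormholes from ghost-free scalar-tensor phantom dark energy,'' arXiv:gr-qc/0612032.
\bibitem{BSS} K.~A.~Bronnikov, M.~V.~Skvortsova and A.~A.~Starobinsky, ``Notes on wormhole existence in scalar-tensor and $F(R)$ gravity,'' arXiv:1005.3262.
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys. Rev. Lett. {\bf 106}, 231101 (2011).
\bibitem{HRS} S.~F.~Hassan, R.~A.~Rosen and A.~Schmidt-May, JHEP {\bf 02}, 026 (2012).
\bibitem{BMV} V.~Baccetti, P.~Martin-Moruno and M.~Visser, JHEP {\bf 08}, 148 (2012).
\bibitem{TCSC} T.~Tangphati, A.~Chatrabhuti, D.~Samart and P.~Channuie, ``Traversable wormholes in $f(R)$-massive gravity,'' arXiv:2003.01544.
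\bibitem{Vegh} D.~Vegh, ``Holography without translational symmetry,'' arXiv:1301.0537.
\bibitem{Dutta} A.~Dutta, D.~Roy, N.~J.~Pullisseri and S.~Chakraborty, ``Wormhole formation in massive gravity: An analytic description,'' arXiv:2306.06911.
\bibitem{Bhar} P.~Bhar, D.~J.~Gogoi and A.~Errehymy, ``Dynamical stability and quasinormal modes of Casimir wormholes in dRGT massive gravity,'' arXiv:2610.06893.
\bibitem{HB} S.~Hansraj and A.~Banerjee, ``Wormholes in Vegh--dRGT massive gravity: a null-energy transparency theorem, horizon obstruction, and exact isotropic solutions,'' arXiv:2610.29179.
\bibitem{SV} S.~V.~Sushkov and M.~S.~Volkov, ``Giant wormholes in ghost-free bigravity theory,'' arXiv:1502.03712.
\bibitem{RSB} M.~Rahman, A.~A.~Sen and S.~S.~Bohra, ``Traversable wormholes in bi-metric gravity,'' arXiv:2305.13013.
\bibitem{Nieu} T.~M.~Nieuwenhuizen, Phys. Rev. D {\bf 84}, 024038 (2011); L.~Berezhiani, G.~Chkareuli, C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys. Rev. D {\bf 85}, 044024 (2012).
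\bibitem{VKD} M.~Visser, S.~Kar and N.~Dadhich, Phys. Rev. Lett. {\bf 90}, 201102 (2003).
\bibitem{SZ} O.~Sarbach and T.~Zannias, ``Nonlinear instability of wormholes supported by exotic dust and a magnetic field,'' arXiv:1001.1202.
\bibitem{BLNS} K.~A.~Bronnikov, L.~N.~Lipatova, I.~D.~Novikov and A.~A.~Shatskiy, ``Example of a stable wormhole in general relativity,'' arXiv:1312.6929.
\end{thebibliography}

\end{document}
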